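\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mm}{\mathsf m_2}
\newcommand{\ds}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[An invariance principle without compactness]{An invariance principle without compactness\\ for Wasserstein gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

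\begin{document}
\begin{abstract}
The invariance principle of Carrillo, Gvalani and Wu gives narrow convergence of a Wasserstein gradient flow to the set of stationary states, provided that the trajectory is known to be compact. We remove this hypothesis for flows driven by an arbitrary bounded short-range force and a long-range attraction of strength $a(r)$, with or without porous medium diffusion. If $\int^\infty r\,a(r)\dd r=\infty$, then in every dimension every trajectory is relatively compact and approaches the stationary states in the $2$-Wasserstein distance. For smooth regular tails the condition is exact: if the integral converges, there is a short-range force for which a trajectory has no limit point, even up to translations.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine when the compactness hypothesis can be dropped from the LaSalle invariance principle for interacting systems. The role of this hypothesis is already visible in finite dimensions. If $E:\R^n\to\R$ is smooth, every bounded solution of $\dot x=-\nabla E(x)$ approaches the critical set of $E$, and boundedness is usually read off from the sublevel sets. This fails when $x$ lists the positions of particles whose interaction decays with distance, since the particles can then be separated at a finite cost in energy.

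The analogue in the space $\cP_2(\R^d)$ of probability measures with finite second moment is the energy
\begin{equation}\label{eq:model}
E(\rho)=\frac{\nu}{m-1}\int\rho^m\dd x+\frac12\iint W(x-y)\dd\rho(x)\dd\rho(y),\qquad \nu\ge0,
\end{equation}
whose gradient flow for the Wasserstein distance $W_2$ is
\[
\partial_t\rho=\nu\Delta\rho^m+\nabla\cdot(\rho\,\nabla W*\rho).
\]
Carrillo, Gvalani and Wu \cite[Theorems 2.12--2.14]{CGW} proved that a curve of maximal slope approaches the stationary states in the narrow topology under three hypotheses:
\begin{enumerate}[label=(A\arabic*)]
\item the energy is bounded below and narrowly lower semicontinuous;
\item its sublevel sets are narrowly relatively compact;
\item its slope is narrowly lower semicontinuous.
\end{enumerate}
No translation-invariant energy satisfies (A2). One may restrict (A2) to a set containing the trajectory, but then compactness of the trajectory has to be known beforehand. For \eqref{eq:model}, it is obtained in \cite[Sections 4.4, 4.7, 4.8]{CGW} from symmetry of the datum together with growth of $W$, or from the absence of any repulsion.

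We replace (A2) by a condition on the tail of the force alone. Suppose that the attraction at large distances $r$ has strength $a(r)$, and that
\begin{equation}\label{eq:crit}
\int_1^\infty r\,a(r)\dd r=+\infty .
\end{equation}
Then the invariance principle holds for every datum of finite energy, however strong the short-range repulsion, and it holds in $W_2$ (Theorem~\ref{thm:main}). When the integral converges, the conclusion fails for a suitable short-range repulsion (Theorem~\ref{thm:sharp}). For example, the tails $r^{-2}$, $(r^2\log r)^{-1}$ and $(r^2\log r\log\log r)^{-1}$ are admissible with any positive coefficient, while $r^{-2}(\log r)^{-\gamma}$ with $\gamma>1$ is not. In all these cases $W$ is bounded.

The closest earlier results known to us are the following, where $W(x)=w(|x|)$.
\begin{enumerate}
\item Abstract principles. The results of Rossi, Segatti and Stefanelli \cite{RSS}, Hauer and Maz\'on \cite{HM}, and Chizat, Colombo, Colombo and Fern\'andez-Real \cite[Appendix B]{CCCF} on limit sets assume compactness of the sublevel sets, of the trajectory, or of the underlying space.
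\item Repulsive--attractive potentials without diffusion. Carrillo, Di Francesco, Figalli, Laurent and Slep\v cev \cite{CDFLS} proved that compactly supported solutions stay in a fixed ball if $\sqrt r\,w'(r)\to\infty$. Balagu\'e, Carrillo and Yao \cite{BCY} weakened this to $r\,w'(r)\to\infty$, and gave numerical evidence that their hypotheses are not optimal. Proposition~\ref{prop:conf} proves confinement under \eqref{eq:crit}.
\item Purely attractive potentials with diffusion. Shu \cite{Shu1,Shu2} proved tightness for bounded potentials in dimensions one and two, for symmetric data below an energy threshold. Faster decay is allowed there, but attraction at all distances is essential. Deng \cite{Deng} treats growing potentials in dimension one.
\end{enumerate}

Condition \eqref{eq:crit} has a mechanical meaning. Across a point of a uniform filament of linear density $\lambda$, the short-range force pushes with strength $O(\lambda^2)$, while the tail pulls with strength $\lambda^2\int r\,a(r)\dd r$. The difficulty is to turn this observation into an inequality for arbitrary measures, which may contain clusters of all masses and sizes. As in \cite{BCY,Shu1}, we test the equation with convex functions, so that the attraction has a sign. Our test function is adapted to the measure by an induction on scales, in which the attraction collected on each block of scales reduces the effective repulsion at the next. The construction rests on a convex variant of the Lipschitz truncation of Acerbi and Fusco \cite{AF}. It is also related to the Lipschitz functions that Alberti, Cs\"ornyei and Preiss \cite{ACP} associate with sets of small width. Convex functions with Hessian of bounded eccentricity, which we use throughout, were studied by Kovalev and Maldonado \cite{KM}. The tails of the solution are controlled by a barrier for integrated marginals, in the spirit of the mass comparison of Kim and Yao \cite{KY}.

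Unlike \cite{CGW}, which allows any Polish space and any $1<p<\infty$, we work in $\cP_2(\R^d)$. We do not treat forces that are unbounded at the origin, or diffusion exponents $m<2$, and we obtain no rates.

Section~\ref{sec:prelim} contains the assumptions and the main statements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} applies it to \eqref{eq:model} and proves Theorem~\ref{thm:sharp}. Appendix~\ref{app} contains an estimate needed only in the presence of diffusion.

\section{Preliminaries and the main abstract result}\label{sec:prelim}

We write $\mm(\mu)=\int|x|^2\dd\mu$ and denote open balls by $B_r(x)$. Measures are identified with their densities when these exist. We use three facts from \cite{AGS} about a locally absolutely continuous curve $\rho_t$ in $\cP_2(\R^d)$ whose metric derivative $|\rho'|$ is locally square integrable.
\begin{itemize}
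\item It has a tangent field $u_t$, with $\partial_t\rho+\nabla\cdot(\rho u)=0$ and $\|u_t\|_{L^2(\rho_t)}=|\rho'|(t)$ (Theorem 8.3.1).
\item It is the law of a random absolutely continuous path with $\dot X_t=u_t(X_t)$ (Theorem 8.2.1).
\item For a.e.\ $t$ at which $\rho_t$ has a density, the optimal maps $T_h$ from $\rho_t$ to $\rho_{t+h}$ satisfy $(T_h-\mathrm{id})/h\to u_t$ in $L^2(\rho_t)$ as $h\to0$ (Proposition 8.4.6).
\end{itemize}

Let $E:\cP_2(\R^d)\to(-\infty,+\infty]$ be an energy and $G:\cP_2(\R^d)\to[0,+\infty]$ an upper gradient for it.

\begin{defn}
A locally absolutely continuous curve $\rho:[0,\infty)\to\cP_2(\R^d)$ is a \emph{curve of maximal slope} if $E(\rho_t)$ is finite and non-increasing, and
\begin{equation}\label{eq:MS}
\frac{\mathrm d}{\mathrm dt}E(\rho_t)=-\frac12|\rho'|^2(t)-\frac12G^2(\rho_t)\qquad\text{for a.e. }t .
\end{equation}
The set of \emph{stationary states} is $\cE=\{\mu:E(\mu)<\infty,\ G(\mu)=0\}$. We denote by $\omega(\rho)$ the set of $W_2$-limit points of $\rho_t$ as $t\to\infty$.
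\end{defn}

\begin{defn}
A function $a:[1,\infty)\to(0,\infty)$ is a \emph{regular tail} if $a$ is non-increasing, $r^3a(r)$ is non-decreasing, and $r^2a(r)$ is monotone.
\end{defn}

Only large $r$ matter here, since a function with these properties near infinity can be continued to $[1,\infty)$ by a multiple of $r^{-2}$. Our first assumption is a weaker form of (A1) and (A3).

\begin{assumption}\label{ass:A}
$E$ is bounded below, and $E$ and $G$ are lower semicontinuous with respect to $W_2$.
\end{assumption}

The second describes the force, and takes the place of (A2).

\begin{assumption}\label{ass:C}
There are constants $\nu\ge0$, $m\ge2$, $C_0,r_0\ge1$ and a function $a:[1,\infty)\to(0,\infty)$ with the following property. To each $\mu$ with $E(\mu)+G(\mu)<\infty$ there corresponds a field $v[\mu]\in L^2(\mu;\R^d)$ of norm $G(\mu)$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item Along every absolutely continuous curve of bounded energy for which $|\rho'|$ and $G(\rho_t)$ are square integrable, $\frac{\mathrm d}{\mathrm dt}E(\rho_t)=-\int v[\rho_t]\cdot u_t\dd\rho_t$ for a.e.\ $t$.
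\item There is a Borel kernel $k=k_\mu$, with $k(y,x)=-k(x,y)$ and $|k(x,y)|\le C_0(1+|x-y|)$, such that
\[
\mu\,v[\mu]=-\nu\nabla\mu^m+\mu\,b[\mu],\qquad b[\mu](x)=\int k(x,y)\dd\mu(y).
\]
If $\nu>0$, this includes the requirement $\mu^m\in W^{1,1}(\R^d)$.
\item For $|x-y|>r_0$ we have $k(x,y)=\kappa(x,y)\frac{y-x}{|y-x|}$ with $\kappa(x,y)\ge a(|x-y|)$. If $\nu>0$, we also require $\kappa(x,y)\le C_0\,a(|x-y|)$.
\end{enumerate}
\end{assumption}

At distances below $r_0$ the force may have any size and direction, and may depend on $\mu$. Uniqueness of curves of maximal slope is not assumed.

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let Assumptions~\ref{ass:A} and~\ref{ass:C} hold with a regular tail $a$ satisfying \eqref{eq:crit}. Then every curve of maximal slope $\rho$ is relatively compact in $(\cP_2(\R^d),W_2)$. The set $\omega(\rho)$ is non-empty, compact and connected, and consists of stationary states with the same centre of mass as $\rho_0$. Moreover,
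\[
\lim_{t\to\infty}W_2(\rho_t,\omega(\rho))=\lim_{t\to\infty}W_2(\rho_t,\cE)=0 .
\]
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $a\in C^3([1,\infty))$ be positive, with $a'''\in L^1$ and $\int_1^\infty r\,a(r)\dd r<\infty$. For every $d\ge1$ there is a potential $W=w(|\cdot|)\in C^2(\R^d)$, with $w'=a$ on $[1,\infty)$, such that the following holds. The energy \eqref{eq:model} with $\nu=0$ satisfies Assumptions~\ref{ass:A} and~\ref{ass:C}, and it has a curve of maximal slope with compactly supported datum for which
\[
\lim_{t\to\infty}\ \sup_{x\in\R^d}\rho_t(B_1(x))=0 .
\]
In particular, this curve has no narrow limit point, even after translations.
\end{theorem}

\section{Proof of the main abstract result}\label{sec:proof}

Throughout this section the hypotheses of Theorem~\ref{thm:main} are in force. Put
\[
\alpha(r)=\min\{r^2a(r),a(1)\}.
\]
Then $\alpha$ is non-increasing, $r\alpha(r)$ is non-decreasing, and $\int_1^\infty\alpha(r)r^{-1}\dd r=\infty$.

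A matrix $A>0$ is called \emph{$H$-round} if $A\ge H^{-1}(\operatorname{tr}A)I$. These matrices form a convex cone. Let $\cC(H,\ell)$ be the class of $\phi\in C^2(\R^d)$ whose Hessian is bounded and everywhere $H$-round, and which satisfy
\[
\Delta\phi(x)\le e^{|x-y|/\ell}\Delta\phi(y)\qquad\text{for all }x,y .
\]
For a probability measure $\mu$ and a convex function $\phi\in C^2(\R^d)$ we write
\[
\lambda_r(x)=\frac{\mu(B_r(x))}{r},\qquad Q_r(\phi)=\int\lambda_r\,\Delta\phi\dd\mu,\qquad
[\phi](x,y)=(\nabla\phi(x)-\nabla\phi(y))\cdot\frac{x-y}{|x-y|}\ge0 .
\]
Given a length $\ell_0$, we also set
\[
\cA_\ell(\phi)=\iint_{\ell_0\le|x-y|<\ell}\frac{\alpha(|x-y|)}{|x-y|^2}\,[\phi](x,y)\dd\mu(x)\dd\mu(y).
\]
When the equation is tested with $\phi$, the quantity $Q_{\ell_0}(\phi)$ bounds the repulsion and $\cA_\infty(\phi)$ is gained from the attraction. The main step is the following static statement.

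\begin{proposition}\label{prop:static}
There are constants $H_0,C,c>0$, depending only on $d$, with the following property. Let $\ell_0\ge1$ be a power of $2$ and let $\Theta_0\ge1$. There are arbitrarily large $L$, with $\alpha(L^4)\ge L^{-1/10}$, such that for every probability measure $\mu$ some $\psi\in\cC(H_0,\ell_0)$ satisfies
\[
|\nabla\psi(x)-x|\le CL,\qquad [\psi](x,y)\ge c|x-y|\ \text{ for }|x-y|\ge L,\qquad
\Theta_0\,Q_{\ell_0}(\psi)\le\cA_\infty(\psi)+L^{-5}.
\]
\end{proposition}

It is proved in Sections~\ref{ss:trunc}--\ref{ss:ind}, where $C$ and $c$ depend only on $d$ unless stated otherwise.

\subsection{Convex truncation}\label{ss:trunc}
Let $\cH(A)$ be the infimum of $\sum_i\operatorname{diam}A_i$ over countable covers $(A_i)$ of $A$. The image of $A$ under an $l$-Lipschitz real function has outer Lebesgue measure at most $l\,\cH(A)$.

\begin{lemma}\label{lem:trunc}
For every $\Lambda\ge1$ there are $\delta_\Lambda,C_\Lambda>0$, depending only on $\Lambda$ and $d$, with the following property. Let $U$ be a bounded open set, $\ds=\operatorname{dist}(\cdot,U^c)$, and $u\in C^2(U)$ with $I\le D^2u\le\Lambda I$. Let $Z\subset U$ be compact, with
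\[
\cH\big(Z\cap B_{\ds(x)}(x)\big)\le\delta_\Lambda\ds(x)\qquad\text{for all }x\in Z .
\]
Then there is $\tilde u\in C^2(U)$ such that $\tilde u-u$ has compact support in $U$, $0\le D^2\tilde u\le C_\Lambda I$ in $U$, and $D^2\tilde u=0$ on $Z$.
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$ in this proof. Let $\eps=1/(8\sqrt\Lambda)$. By Vitali's lemma there are finitely many $x_i\in Z$ such that, with $\ds_i=\ds(x_i)$, the balls $B_{\eps\ds_i}(x_i)$ cover $Z$ and the balls $B_{\eps\ds_i/3}(x_i)$ are disjoint. Put $B^i=B_{\ds_i/2}(x_i)$. If $B^i$ meets $B^j$, then $\ds_j\le3\ds_i$. Hence each point lies in at most $N=N(d,\Lambda)$ of the balls $B^i$. Set
\[
h_i=\frac{\ds_i^2}{32},\qquad\eta_i=\frac{h_i}{20N},\qquad l_i(x)=u(x_i)+\nabla u(x_i)\cdot(x-x_i)+h_i .
\]
Then $l_i\le u+h_i$ on $B^i$, $l_i\le u$ on $B^i\setminus\frac12B^i$, and $l_i\ge u+\frac34h_i$ on $B_{\eps\ds_i}(x_i)$.

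We take a smoothed maximum of $u$ and the $l_i$. Starting from $u_0=u$, define
\[
u_i=u_{i-1}+\vartheta_i(l_i-u_{i-1})\ \text{ on }B^i,\qquad u_i=u_{i-1}\ \text{ elsewhere}.
\]
Here $\vartheta_i$ is smooth and convex, vanishes on $(-\infty,0]$, and has slope $1$ on $[\eta_i,\infty)$. Since $u_{i-1}\ge u$, nothing changes outside $\frac12B^i$. On $B^i$ we have $u_{i-1}\le u_i\le\max\{u_{i-1},l_i\}$ and
\begin{equation}\label{eq:hess}
D^2u_i=(1-\vartheta_i')D^2u_{i-1}+\vartheta_i''\,\nabla(l_i-u_{i-1})\otimes\nabla(l_i-u_{i-1}).
\end{equation}
Thus $u_{i-1}$ is convex on $B^i$ and satisfies $0\le u_{i-1}-u\le9h_i$ there. It follows that $|l_i-u_{i-1}|\le C\ds_i^2$ on $B^i$, and so $|\nabla(l_i-u_{i-1})|\le C\ds_i$ on $\frac12\overline{B^i}$. The image of $Z\cap\frac12\overline{B^i}$ under $l_i-u_{i-1}$ is therefore a compact set of measure at most $C\delta_\Lambda\ds_i^2$. For small $\delta_\Lambda$ this is at most $\eta_i/2$. We may then choose $\vartheta_i''$ to vanish on that set, with $\vartheta_i''\le4/\eta_i$.

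Let $\tilde u$ be the last of the $u_i$. The final term in \eqref{eq:hess} is bounded by $C$, and at most $N$ steps affect a given point, so $0\le D^2\tilde u\le C_\Lambda I$. On $Z$ that term vanishes. It remains to find, for each $x\in Z$, an index $j$ with $x\in B^j$ and $l_j(x)-u_{j-1}(x)\ge\eta_j$; then $D^2u_j(x)=0$, and later steps preserve this. Suppose there is no such index, and take $i$ with $x\in B_{\eps\ds_i}(x_i)$. Then $u_{i-1}(x)-u(x)\le9N\eta_i=\frac9{20}h_i$. Hence $l_i(x)-u_{i-1}(x)\ge\frac3{10}h_i\ge\eta_i$, a contradiction.
\end{proof}

\subsection{Flattening a test function where the measure concentrates}
Fix $\mu$ and a length $\ell\ge2$. For $1\le r\le\ell$ define
\[
\bar\lambda(x)=\frac1\ell\int e^{-|x-y|/\ell}\dd\mu(y),\qquad
M_r(x)=\max\Big\{1,\sup_{r\le s\le\ell}\frac{\lambda_s(x)}{\bar\lambda(x)}\Big\}.
\]
The sets $\Omega(t)=\{M_1>t\}$ are open. Since $\mu(B_s(x))\le e^{s/\ell}\ell\bar\lambda(x)$, we have $M_r\le e\ell/r$, and $\lambda_s\le C\bar\lambda$ for $\ell\le s\le2\ell$. We claim that
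\begin{align}
M_r(x)&\le C(1+|x-y|/r)\,M_r(y),\label{eq:M1}\\
\cH(\Omega(t)\cap B_r(x))&\le C\,r\,M_r(x)/t .\label{eq:M2}
\end{align}
If $|x-y|\le\ell$, then \eqref{eq:M1} follows from $B_s(x)\subset B_{s+|x-y|}(y)$ and $\bar\lambda(y)\le e\bar\lambda(x)$. Otherwise it follows from $1\le M_r\le e\ell/r$. In \eqref{eq:M2} we may assume that $t/M_r(x)$ is large. By \eqref{eq:M1}, each $y\in\Omega(t)\cap B_r(x)$ then has a radius $s<r$ with $\mu(B_s(y))\ge c\,t\bar\lambda(x)s$. Vitali's lemma bounds the left-hand side of \eqref{eq:M2} by $C\mu(B_{2r}(x))/(t\bar\lambda(x))$, which proves the claim.

The next lemma makes the Hessian small where $M_r$ is large. It loses arbitrarily little roundness, which will allow us to apply it an unbounded number of times.

\begin{lemma}\label{lem:flat}
There is $H_*=H_*(d)\ge d$, and for each $0<\eps\le1$ a number $K=K(\eps)\in[1,e^{C/\eps}]$, with the following property. Let $H\in[H_*,H_*+2]$ and $\phi\in\cC(H,\ell)$, and put
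\[
\Psi(t)=\min\{1,K/t\}^{24},\qquad g_r=\Psi(M_r)\,\Delta\phi .
\]
Then there are a convex $\tilde\phi\in C^2(\R^d)$ and functions $\phi_r\in\cC(H+\eps,r)$, $1\le r\le\ell/2$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\nabla\tilde\phi-\nabla\phi|\le C\ell\,\Delta\phi$;
\item $[\tilde\phi](x,y)\ge c\,r\,g_r(x)$ whenever $1\le r\le\ell$ and $r/2\le|x-y|\le r$;
\item $\Delta\phi_r\le Cg_r$ and $|\nabla\phi_r-\nabla\tilde\phi|\le Cr\,g_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the level sets.} By \eqref{eq:M2}, we can fix $t_0=t_0(d)\ge1$ so that $\cH(\Omega(t_0)\cap B_\ell(x))<\ell$ for all $x$. Each component $U$ of $\Omega(t_0)$ then has diameter at most $\ell$.

Let $t\ge t_0$, let $\Gamma$ be large, and put $Z=U\cap\overline{\Omega(\Gamma t)}$. By \eqref{eq:M1}, the unit neighbourhood of $\overline{\Omega(\Gamma t)}$ lies in $\Omega(c\Gamma t)\subset\Omega(t)$. So $Z$ is a compact subset of $U\cap\Omega(t)$. Given $x\in Z$, let $x'$ be a nearest point outside $\Omega(t)$, at distance $\ds\in[1,\ell/2]$. Applying \eqref{eq:M2} to $B_{2\ds}(x')$ gives $\cH(Z\cap B_\ds(x))\le C\ds/\Gamma$. Hence for each $\Lambda$ there is $\Gamma_\Lambda\ge2$ such that Lemma~\ref{lem:trunc} applies to the pair
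\begin{equation}\label{eq:pair}
\big(U\cap\Omega(t),\ U\cap\overline{\Omega(\Gamma_\Lambda t)}\big),\qquad t\ge t_0 .
\end{equation}
With the constants $\Gamma_1,C_1$ corresponding to $\Lambda=1$, set
\[
\tau=\Gamma_1^{-24},\qquad H_*=d(1+C_1/\tau),\qquad\Lambda=2e(H_*+2).
\]
We modify $\phi$ on a compact subset of each component $U$. Only components containing a unit ball are affected, so the modifications are locally finite.

\emph{Step 2: making the Hessian isotropic.} Let $\gamma=\inf_U\Delta\phi/(2H)$ and $u=\phi-\gamma|x|^2/2$. Then $\gamma I\le D^2u\le\Lambda\gamma I$ on $U$. Let $N$ be an integer and $\Omega_k=\Omega(t_0\Gamma_\Lambda^k)$. For $0\le k<N$, apply Lemma~\ref{lem:trunc} to $u/\gamma$ and the pair \eqref{eq:pair} with $t=t_0\Gamma_\Lambda^k$. Multiply the result by $\gamma$, extend it by $u$, and call it $u_k$. Put
\[
\phi^\sharp=\frac\gamma2|x|^2+\frac1N\sum_{k<N}u_k .
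\]
On $U\cap(\Omega_k\setminus\Omega_{k+1})$, $k<N$, we have
\[
D^2\phi^\sharp=\frac{N-k-1}{N}D^2\phi+\frac{k+1}{N}\gamma I+\frac1ND^2u_k .
\]
The first two terms sum to an $H$-round matrix which is at least $\gamma I$. The third lies between $0$ and $C_\Lambda\gamma I/N$. So $D^2\phi^\sharp$ is $(H+\eps)$-round if $N=\lceil dC_\Lambda/\eps\rceil$, and its trace is comparable to $\Delta\phi$. Set $K=t_0\Gamma_\Lambda^N$. On $U\cap\Omega(K)$ we have $D^2\phi^\sharp=\gamma I$.

\emph{Step 3: making the Hessian small.} Let $\Omega_k'=\Omega(K\Gamma_1^k)$. For $k\ge0$, truncate $\phi^\sharp$ in the same way, now with $\Lambda=1$ and $t=K\Gamma_1^k$, and call the result $\phi^\sharp_k$. Only finitely many of these differ from $\phi^\sharp$, since $M_1$ is bounded. Put $\tilde\phi=\sum_{k\ge0}(1-\tau)\tau^k\phi_k^\sharp$. On $U\cap(\Omega'_k\setminus\Omega'_{k+1})$,
\[
D^2\tilde\phi=(1-\tau)\tau^kD^2\phi^\sharp_k+\tau^{k+1}\gamma I .
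\]
This matrix is $H_*$-round and comparable to $\tau^k\gamma I$. Altogether, $D^2\tilde\phi$ is $(H+\eps)$-round on $\R^d$, and
\begin{equation}\label{eq:g1}
c\,g_1\le\Delta\tilde\phi\le C\,g_1 .
\end{equation}

\emph{Step 4: the estimates.} Property (a) holds because $\nabla\tilde\phi=\nabla\phi$ outside $\Omega(t_0)$, whose components have diameter at most $\ell$. By \eqref{eq:M2}, we have $M_1\le CM_r(x)$ on at least half of the segment from $x$ to $y$. Integrating $D^2\tilde\phi$ along it gives (b).

Finally let $\phi_r=\tilde\phi*\zeta_r$, where $\zeta_r$ is the probability density proportional to $e^{-|x|/r}$. Then $\phi_r\in\cC(H+\eps,r)$. By \eqref{eq:M1} and \eqref{eq:g1},
\[
\Delta\tilde\phi(y)\le Cg_r(y)\le Ce^{|x-y|/\ell}(1+|x-y|/r)^{24}g_r(x).
\]
Since $r\le\ell/2$, integration against $\zeta_r$ gives (c).
\end{proof}

We record three consequences, in the notation of the lemma. Put
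\[
X_j=\Psi(M_{2^j})\lambda_{2^j},\qquad
Y_j(x)=\Psi(M_{2^j}(x))\,\frac{\mu(B_{2^j}(x)\setminus B_{2^{j-1}}(x))}{2^j},
\]
and let $q_j,p_j,q$ be the integrals of $X_j,Y_j,\bar\lambda$ against $\Delta\phi\dd\mu$.

First, $t\Psi(t)\le K$ gives $X_j\le K\bar\lambda$, and
\begin{equation}\label{eq:Q}
Q_{2^j}(\phi_{2^j})\le Cq_j\le CKq,\qquad q\le CQ_\ell(\phi).
\end{equation}
For the last inequality, tile $\R^d$ by cubes of diameter $\ell/2$, with centres $z_i$ and masses $\mu_i$, and put $y_i=\mu_i\Delta\phi(z_i)^{1/2}$. Then $\ell q\le C\sum_{i,k}y_iy_ke^{-|z_i-z_k|/2\ell}\le C\sum_iy_i^2\le C\ell Q_\ell(\phi)$.

Second, if $\beta_j\in[0,\sigma]$ is non-increasing on an interval of indices, then
\begin{equation}\label{eq:shell}
\sum_j\beta_jp_j\ge\frac12\sum_j\beta_jq_j-CK\sigma q .
\end{equation}
Indeed, $X_j=Y_j+\frac12X_{j-1}+\frac12Z_j$, where $Z_j=\lambda_{2^{j-1}}\big(\Psi(M_{2^j})-\Psi(M_{2^{j-1}})\big)\ge0$. Since $M_{2^j}\le M_{2^{j-1}}\le2M_{2^j}$,
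\[
\sum_jZ_j\le2\bar\lambda\int_0^\infty t|\Psi'(t)|\dd t\le CK\bar\lambda .
\]
Multiply the identity for $X_j$ by $\beta_j$, sum, and integrate. The one boundary term is controlled by $X_j\le K\bar\lambda$, and \eqref{eq:shell} follows.

Third, (b) survives changes made at smaller scales. For each $D$ there is an integer $j_0=j_0(D,d)\ge1$ such that, if $|\nabla\psi-\nabla\phi_r|\le Dr\Delta\phi_r$ and $2^{j_0}r\le2^j\le\ell$, then
\begin{equation}\label{eq:stable}
[\psi](x,y)\ge c\,2^jg_{2^j}(x)\qquad\text{for }2^{j-1}\le|x-y|\le2^j .
\end{equation}
This holds because (c) and \eqref{eq:M1} bound $|\nabla\psi-\nabla\tilde\phi|$ by $C(1+D)r\,g_{2^j}(x)$ at both $x$ and $y$. In particular, when $r\ge\ell_0$, the pairs with $2^{j-1}\le|x-y|<2^j$ contribute at least $c\,\alpha(2^j)p_j$ to $\cA_\infty(\psi)$.

\subsection{Induction on scales}\label{ss:ind}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
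\emph{Step 1: the scales.} Define
\[
\eps_n=\frac1{2n^2},\quad K_n=K(\eps_n),\quad H_n=H_*+\sum_{k>n}\frac1{k^2},\quad
\Theta_n=\Theta_0e^{-n^3},\quad\sigma_n=\Theta_0e^{-(n-1)^3/2}.
\]
Note that $K_n\le e^{Cn^2}$ and $\Theta_{n-1}\le\sigma_n$. Let $\theta_n=e^{-C'n^2}$ and $P_n=e^{C''n^2}$. The constants $D,j_0,C',C''$ are chosen below, in this order, and depend only on $d$.

Write $\ell_0=2^{J_0}$. Given $J_{n-1}$, let $J_n$ be the least integer such that
\begin{equation}\label{eq:Jn}
\sum_{j\in I_n}\min\{\alpha(2^{8j}),\sigma_n\}\ge P_n\sigma_n,\qquad I_n=\{j:J_{n-1}+j_0\le j<J_n\},
\end{equation}
and put $\ell_n=2^{J_n}$. This integer exists because $\sum_j\alpha(2^{8j})=\infty$. Moreover $J_n\ge J_{n-1}+j_0+P_n$, and the sum in \eqref{eq:Jn} is at most $(P_n+1)\sigma_n$.

We claim that
\begin{equation}\label{eq:good}
\alpha(\ell_n^8)>\sigma_{n+1}=\Theta_0e^{-n^3/2}\qquad\text{for infinitely many }n .
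\end{equation}
Otherwise, monotonicity of $\alpha$ gives $\sum_{J_{n-1}\le j<J_n}\alpha(2^{8j})\le(j_0+P_n+1)\sigma_n$ for all large $n$. The right-hand side is summable in $n$, which is a contradiction.

\emph{Step 2: the induction.} We prove the following statement for every $n\ge0$.
\begin{quote}
$(S_n)$\quad For every $\phi\in\cC(H_n,\ell_n)$ there is $\psi\in\cC(H_0,\ell_0)$ with $|\nabla\psi-\nabla\phi|\le D\ell_n\Delta\phi$ and
\[
\Theta_0Q_{\ell_0}(\psi)\le\Theta_nQ_{\ell_n}(\phi)+\cA_{\ell_n}(\psi).
\]
\end{quote}
For $n=0$ take $\psi=\phi$. Assume $(S_{n-1})$, and apply Lemma~\ref{lem:flat} to $\phi\in\cC(H_n,\ell_n)$ with $\ell=\ell_n$ and $\eps=\eps_n$. There are two cases.
\begin{enumerate}[label=(\roman*)]
\item If $q_j\le\theta_nq$ for some $j\in I_n$, apply Lemma~\ref{lem:flat} a second time, to $\phi_{2^j}$, with $\ell=2^j$ and $\eps=\eps_n$. Let $\hat\phi$ be the resulting function at the scale $r=\ell_{n-1}$.
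\item If $q_j>\theta_nq$ for all $j\in I_n$, let $\hat\phi=\phi_{\ell_{n-1}}$.
\end{enumerate}
In both cases $\hat\phi\in\cC(H_{n-1},\ell_{n-1})$. Let $\psi$ be the function that $(S_{n-1})$ assigns to $\hat\phi$. By (a) and (c),
\[
|\nabla\psi-\nabla\phi|\le(C\ell_n+CD\ell_{n-1})\Delta\phi\le D\ell_n\Delta\phi,
\]
provided that $D=2C$ and $2^{j_0}\ge2C$. We also take $j_0$ large enough for \eqref{eq:stable}.

In case (i), two uses of \eqref{eq:Q} give
\[
Q_{\ell_{n-1}}(\hat\phi)\le CK_nQ_{2^j}(\phi_{2^j})\le CK_n\theta_nQ_{\ell_n}(\phi)\le e^{-3n^2}Q_{\ell_n}(\phi)
\]
if $C'$ is large. Since $e^{-3n^2}\Theta_{n-1}\le\Theta_n$, this proves $(S_n)$.

In case (ii), \eqref{eq:Q} gives $\Theta_{n-1}Q_{\ell_{n-1}}(\hat\phi)\le CK_n\sigma_nq$. Apply \eqref{eq:stable}, and then \eqref{eq:shell} with $\beta_j=\min\{\alpha(2^{8j}),\sigma_n\}$. By \eqref{eq:Jn},
\[
\cA_{\ell_n}(\psi)-\cA_{\ell_{n-1}}(\psi)\ge c\sum_{j\in I_n}\beta_jp_j\ge c\Big(\frac12\theta_nP_n-CK_n\Big)\sigma_nq .
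\]
If $C''$ is large, this exceeds $\Theta_{n-1}Q_{\ell_{n-1}}(\hat\phi)$, and $(S_n)$ follows again.

\emph{Step 3: the last block.} Take a large $n$ satisfying \eqref{eq:good}, and put $J=J_n$ and $L=\ell_n^2=2^{2J}$. Since $J\ge P_n$, the numbers $e^{n^3}$ and $K=K_{n+1}$ are $L^{o(1)}$ as $n\to\infty$. In particular $\alpha(L^4)\ge L^{-1/10}$.

Apply Lemma~\ref{lem:flat} to $\phi=|x|^2/2$ with $H=H_*$, $\ell=L$ and $\eps=\eps_{n+1}$. Let $\psi$ be the function that $(S_n)$ assigns to $\phi_{\ell_n}$. Then $|\nabla\psi-x|\le CL$ and
\begin{equation}\label{eq:last}
\Theta_0Q_{\ell_0}(\psi)\le C\Theta_n\int X_J\dd\mu+\cA_{\ell_n}(\psi).
\end{equation}
Since $M_L\le e$, we have $g_L\ge c$. Cutting a segment into pieces of length between $L/2$ and $L$ and using \eqref{eq:stable}, we get $[\psi](x,y)\ge c|x-y|$ for $|x-y|\ge L$. Put
\[
F(x)=\frac1L\int_{|x-y|\ge L}e^{-|x-y|/L}\dd\mu(y),\qquad Y=\sum_{J+j_0<j\le2J}Y_j .
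\]
For $r\ge L$ we have $\alpha(r)/r\ge\alpha(L)L/r^2\ge c\,\alpha(L)e^{-r/L}/L$. Together with \eqref{eq:stable}, this gives
\begin{equation}\label{eq:lastgain}
\cA_\infty(\psi)-\cA_{\ell_n}(\psi)\ge c\,\alpha(L)\int(Y+F)\dd\mu .
\end{equation}

We claim that, at every point,
\begin{equation}\label{eq:point}
X_J\le CK(Y+F)+CK^{24}L^{-6}.
\end{equation}
If $\lambda_L\le\bar\lambda/2$, then $F\ge\bar\lambda/2$, and $X_J\le K\bar\lambda\le2KF$. Otherwise, let $i$ maximise $2^{j/2}\lambda_{2^j}$ over $J+j_0\le j\le2J$.
\begin{itemize}
\item If $i=J+j_0$, then $M_{2^J}\ge\lambda_{2^i}/\bar\lambda\ge cL^{1/4}$. Hence $X_J\le\Psi(M_{2^J})\le CK^{24}L^{-6}$.
\item If $i>J+j_0$, maximality gives $\mu(B_{2^{i-1}})\le2^{-1/2}\mu(B_{2^i})$ and $M_{2^i}\bar\lambda\le2\lambda_{2^i}$. Hence $Y_i\ge c\,\bar\lambda M_{2^i}\Psi(M_{2^i})$. Also $t'\Psi(t')\le Kt\Psi(t)$ for $t'\ge t\ge1$, so $X_J\le\bar\lambda M_{2^J}\Psi(M_{2^J})\le CKY_i$.
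\end{itemize}
This proves \eqref{eq:point}.

By \eqref{eq:good}, $\Theta_nK/\alpha(L)\le Ke^{-n^3/2}$, which tends to zero, as does $\Theta_nK^{24}/L$. For large $n$, the proposition follows from \eqref{eq:last}--\eqref{eq:point}. The choice of $n$ does not depend on $\mu$.
\end{proof}

\subsection{A virial inequality}
From now on, constants may depend on $d$ and on the data in Assumption~\ref{ass:C}.

\begin{proposition}\label{prop:virial}
There are arbitrarily large $L$ with $\alpha(L^4)\ge L^{-1/10}$ such that, whenever $E(\mu)+G(\mu)<\infty$,
\[
\int x\cdot v[\mu]\dd\mu\le CL\,G(\mu)+L^{-5}-c\,\mathcal I(\mu),\qquad
\mathcal I(\mu)=\iint_{|x-y|\ge L}\frac{\alpha(|x-y|)}{|x-y|}\dd\mu(x)\dd\mu(y).
\]
The constants $C$ and $c$ do not depend on $L$ or $\mu$.
\end{proposition}

\begin{proof}
Let $\ell_0>r_0+\sqrt d$ be a power of $2$, let $\psi\in\cC(H_0,\ell_0)$, and write $v=v[\mu]$. By (C2), (C3) and antisymmetry,
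\[
\int\nabla\psi\cdot v\dd\mu\le\nu\int\mu^m\Delta\psi\dd x+C(\ell_0)Q_{\ell_0}(\psi)-\frac12\iint_{|x-y|\ge\ell_0}\kappa\,[\psi]\dd\mu\dd\mu .
\]
Suppose $\nu>0$. On half of a unit cube $P$ the density is at most $2\mu(P)$. As $m\ge2$, Poincar\'e's inequality gives $\int_P\mu^m\le C\int_P|\nabla\mu^m|+C\mu(P)^2$. Since $\nu|\nabla\mu^m|\le\mu(|v|+|b[\mu]|)$, summing over cubes yields
\[
\nu\int\mu^m\Delta\psi\dd x\le C\int|v|\Delta\psi\dd\mu+C(\ell_0)Q_{\ell_0}(\psi)+C\iint_{|x-y|\ge\ell_0}\kappa\,\Delta\psi(x)\dd\mu\dd\mu,
\]
with $C$ independent of $\ell_0$. For $|x-y|\ge\ell_0$ we have $[\psi](x,y)\ge\ell_0\Delta\psi(x)/(eH_0)$. We can therefore fix $\ell_0$ so large that, whether or not $\nu$ vanishes,
\[
\int\nabla\psi\cdot v\dd\mu\le C\int|v|\Delta\psi\dd\mu+C_*Q_{\ell_0}(\psi)-\frac14\cA_\infty(\psi)
\]
for some $C_*\ge1$.

Now take $L$ and $\psi$ from Proposition~\ref{prop:static} with $\Theta_0=8C_*$. The bound $|\nabla\psi-x|\le CL$ and the divergence theorem on unit balls give $\Delta\psi\le CL$. The same bound gives $\int(x-\nabla\psi)\cdot v\dd\mu\le CL\,G(\mu)$. Since $\cA_\infty(\psi)\ge c\,\mathcal I(\mu)$, the result follows.
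\end{proof}

\subsection{A barrier for the tails}
Fix a curve of maximal slope $\rho$. Comparing (C1) with \eqref{eq:MS}, we find $\|u_t-v[\rho_t]\|_{L^2(\rho_t)}=0$ for a.e.\ $t$. Thus
\begin{equation}\label{eq:flow}
\partial_t\rho+\nabla\cdot(\rho\,v[\rho])=0,\qquad
\int_0^\infty|\rho'|^2\dd t=\int_0^\infty G^2(\rho_t)\dd t\le E(\rho_0)-\inf E .
\end{equation}
By (C2) the centre of mass is conserved, and we place the origin there. For a unit vector $e$ and $s>0$, define
\[
h_t(e,s)=\int(x\cdot e-s)_+\dd\rho_t(x)\le\frac{\mm(\rho_t)}{4s}.
\]

\begin{lemma}\label{lem:tail}
There are $c_0>0$ and $s_*$ with the following property. Let $s_0\ge s_*$, and let $f$ be a function on $[s_0,\infty)$ such that
\[
s^{5/2}f(s)\text{ is non-increasing},\qquad s^5f(s)\text{ is non-decreasing},\qquad s^{-5}\le f(s)\le c_0\frac{\alpha(s)}{s}.
\]
Put $\bar h(s)=\int_s^\infty(\sigma-s)f(\sigma)\dd\sigma$. Assume that $2h_0\le\bar h$ for $s\ge s_0$. Assume also that, for $0\le t\le T$, we have $\mm(\rho_t)\le s_0^2/4$, and $2h_t\le\bar h$ for $s_0\le s\le2s_0$. Then $h_t\le\bar h$ for all $s\ge s_0$ and $0\le t\le T$. All inequalities are meant for every $e$.
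\end{lemma}

\begin{proof}
We may add $\eps s^{-5/2}$ to $f$ and let $\eps\to0$ at the end. For small $\eps$ this at most doubles $c_0$, and it ensures that $h_t<\bar h$ for large $s$, uniformly in $t\le T$. If the conclusion fails, there is then a first time $t_2$ at which $h_{t_2}(e,s)=\bar h(s)$ for some $e$ and some $s>2s_0$. Choose coordinates with $e=e_1$, drop $e$ from the notation, and put $\lambda=f(s)$.

We shall choose a large constant $\Lambda\ge r_0+1$, and afterwards $c_0$ and $s_*$. Since $\bar h(s)-h_0(s)\ge\lambda s^2/24$, there is a last time $t_1<t_2$ with $\bar h(s)-h_{t_1}(s)=\Lambda^2\lambda$. In what follows $t\in[t_1,t_2]$.

\emph{Step 1: mass near and beyond the hyperplane.} For $\Lambda\le r\le s/4$,
\[
\int(2r-|x_1-s|)_+\dd\rho_t=h_t(s+2r)+h_t(s-2r)-2h_t(s)\le C\lambda r^2+2\Lambda^2\lambda .
\]
Therefore
\begin{equation}\label{eq:slab}
\rho_t(|x_1-s|\le r)\le C\lambda(\Lambda+r)\qquad\text{for }0\le r\le s/4 .
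\end{equation}
On the other hand, $\rho_t(x_1>s)\ge(h_t(s)-\bar h(2s))/s\ge c\lambda s$. For large $N$, the barrier in the $2d$ coordinate directions gives $\rho_t(|x|>Ns)\le CN^{-3/2}\lambda s$. So for a fixed large $N$, the set $\{x_1>s+1,\ |x|\le Ns\}$ has mass at least $c\lambda s$. The ball $B_{s/2}(0)$ has mass at least $3/4$. By (C3),
\begin{equation}\label{eq:pull}
\iint_{x_1>s+1,\ |y|<s/2}k_1(x,y)\dd\rho_t(x)\dd\rho_t(y)\le-c\lambda s\,a(s).
\end{equation}

\emph{Step 2: the pressure.} Put $\chi(x)=e^{-|x_1-s|}$ and
\[
A=C\Lambda\lambda,\qquad B=C\Big(\Lambda\lambda+\lambda\int_1^sa(r)\dd r+a(s)\Big),
\]
with suitable large constants, so that $A\le\min\{1,B\}$. Since $\lambda\ge s^{-5}$, \eqref{eq:slab} gives $\int\chi^{1/(2m)}\dd\rho_t\le A$.

Suppose $\nu>0$, and extend $a$ by $a(1)$ on $[0,1]$. As $r^3a(r)$ is non-decreasing,
\[
|k(x,y)|\le Ca(|x_1-y_1|)\le C(1+|x_1-s|)^3a(|y_1-s|).
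\]
By \eqref{eq:slab}, it follows that $|b[\rho_t](x)|\le B(1+|x_1-s|)^3$. Lemma~\ref{lem:pressure} now gives
\begin{equation}\label{eq:press}
\nu\int_{t_1}^{t_2}\!\!\int\chi\rho_t^m\dd x\dd t\le CA+CAB(t_2-t_1).
\end{equation}

\emph{Step 3: the contradiction.} Test the equation with $\varphi(x_1-s)$, where $\varphi$ is smooth and convex, and $\varphi(\sigma)=\sigma_+$ for $|\sigma|\ge1$. The integral of this function against $\rho_t$ differs from $h_t(s)$ by at most $CA$. Pairs at distance at most $r_0$ contribute at most $CA^2$ to its time derivative. All other pairs contribute a non-positive amount, and among them are those in \eqref{eq:pull}. Using \eqref{eq:press}, we obtain
\[
\Lambda^2\lambda=h_{t_2}(s)-h_{t_1}(s)\le C\Lambda\lambda+\lambda\,(t_2-t_1)\big(C\Lambda B-c\,s\,a(s)\big).
\]
Fix $\Lambda$ with $C\Lambda<\Lambda^2$. Monotonicity of $r^2a(r)$ gives $\int_1^sa\le\max\{a(1),s^2a(s)\}$. Together with $\lambda\le2c_0\alpha(s)/s$, this yields $B\le C\Lambda(c_0+1/s)\,s\,a(s)$. For small $c_0$ and large $s_*$ the last bracket is therefore negative, a contradiction.
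\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a large $L$ from Proposition~\ref{prop:virial} and put
\[
R=L^3,\qquad s_0=L^{3.1},\qquad S=L^{3.2},\qquad T=L^{9.8}.
\]
How large $L$ must be will depend on the curve only through upper bounds for $\mm(\rho_0)$ and $E(\rho_0)$.

\emph{Step 1: the tails.} Define
\begin{equation}\label{eq:f}
f(s)=24R^2s_0^2s^{-5}+f_0(s),\qquad f_0(s)=24\int\min\{|x|^{3/2}s^{-5/2},\,|x|^4s^{-5}\}\dd\rho_0(x).
\end{equation}
Then $f$ has the monotonicity properties required in Lemma~\ref{lem:tail}, and $s^{-5}\le f(s)\le CR^2s^{-3}$ for $s\ge s_0$. For such $s$ we have $s^2\alpha(s)\ge s_0^2\alpha(s_0)\ge L^{0.1}R^2$, and hence $f(s)\le c_0\alpha(s)/s$. Moreover,
\[
\bar h(s)\ge\frac{s^2f(s)}{12}\ge\frac{2R^2s_0^2}{s^3}+2\int_{|x|\ge s}|x|\dd\rho_0 .
\]
So the lemma applies on every interval $[0,t]$ on which $\mm\le R^2$. Since $\int(x\cdot e-s)_+^2\dd\rho_t=2\int_s^\infty h_t(e,\sigma)\dd\sigma$, on such an interval we have, for $r\ge S/2$,
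\begin{equation}\label{eq:UI}
\int_{|x|\ge r}|x|^2\dd\rho_t\le C\int_{r/(2\sqrt d)}^\infty\bar h\dd s\le C\frac{R^2s_0^2}{r^2}+C\int_{r/(2\sqrt d)}^\infty s^2f_0(s)\dd s .
\end{equation}
Note that $\int_0^\infty s^2f_0\dd s=60\,\mm(\rho_0)$.

\emph{Step 2: the second moment.} Suppose that $\mm\le R^2$ on $[0,t_0]$ and that $\mm(\rho_{t_0})\le R^2/2$, as is the case for $t_0=0$. By Proposition~\ref{prop:virial} and \eqref{eq:flow}, for $t_0\le t\le t_0+T$,
\[
\mm(\rho_t)+2c\int_{t_0}^t\mathcal I(\rho_\tau)\dd\tau\le\frac{R^2}2+CL\sqrt{T\,(E(\rho_0)-\inf E)}+2TL^{-5}\le R^2 .
\]
Hence \eqref{eq:UI} holds up to time $t_0+T$, and there is $t_1\in[t_0+T/2,t_0+T]$ with $\mathcal I(\rho_{t_1})\le CR^2/T$. Split the integral in $2\mm(\rho_{t_1})=\iint|x-y|^2\dd\rho_{t_1}\dd\rho_{t_1}$ at the distances $L$ and $S$. This gives
\[
2\mm(\rho_{t_1})\le L^2+\frac{S^3}{\alpha(S)}\mathcal I(\rho_{t_1})+8\int_{|x|\ge S/2}|x|^2\dd\rho_{t_1}
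\le L^2+CL^{-0.1}R^2+C\mm(\rho_0)\le R^2 .
\]
We may therefore repeat the argument from $t_1$. It follows that $\mm(\rho_t)\le R^2$, $h_t\le\bar h$ and \eqref{eq:UI} hold for all $t\ge0$. In particular the second moments are uniformly integrable, so the trajectory is relatively compact for $W_2$.

\emph{Step 3: the limit set.} The set $\omega(\rho)=\bigcap_{\tau}\overline{\{\rho_t:t\ge\tau\}}$ is a decreasing intersection of non-empty compact connected sets. So it has these properties, and $W_2(\rho_t,\omega(\rho))\to0$. Let $\rho_{t_n}\to\mu$ with $t_n\to\infty$. By \eqref{eq:flow}, there are $\tau_n\in[t_n,t_n+1]$ with $G(\rho_{\tau_n})\to0$, and $W_2(\rho_{\tau_n},\rho_{t_n})\to0$. Assumption~\ref{ass:A} gives $\mu\in\cE$. Finally, the centre of mass is continuous for $W_2$.
\end{proof}

\section{Applications to specific PDE}\label{sec:appl}

\subsection{Aggregation equations with or without diffusion}
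Consider the energy \eqref{eq:model} with $m\ge2$. Let $W$ be even, continuous, and $C^1$ away from the origin, with $|\nabla W(x)|\le C(1+|x|)$. Set $\nabla W(0)=0$. Assume that, for large $|x|$,
\begin{equation}\label{eq:W}
W(x)=w(|x|),\qquad w'\ge a,\qquad\text{and also }w'\le Ca\text{ if }\nu>0 .
\end{equation}
Let $G(\mu)$ be the $L^2(\mu)$-norm of $v[\mu]=-\nu\nabla\mu^m/\mu-\nabla W*\mu$. If $\nu>0$, we set $G(\mu)=\infty$ unless $\mu^m\in W^{1,1}(\R^d)$.

\begin{proposition}\label{prop:model}
Assumptions~\ref{ass:A} and~\ref{ass:C} hold. If $a$ is a regular tail satisfying \eqref{eq:crit}, then Theorem~\ref{thm:main} applies, and in addition
\[
E(\mu)=\lim_{t\to\infty}E(\rho_t)\qquad\text{for every }\mu\in\omega(\rho).
\]
\end{proposition}

\begin{proof}
Conditions (C2) and (C3) hold with $k(x,y)=-\nabla W(x-y)$. The functional $\mathcal F(\mu)=\frac1{m-1}\int\mu^m$ is lower semicontinuous and displacement convex. Its minimal subdifferential is $\nabla\mu^m/\mu$, and it obeys the corresponding chain rule \cite[Section 10.1.2 and Theorem 10.4.6]{AGS}. For the interaction energy, differentiate $W(X_t-Y_t)$ along two independent copies of the random path of Section~\ref{sec:prelim}. At almost every time with $X_t=Y_t$ the derivative vanishes, in agreement with our convention for $\nabla W(0)$. This proves (C1).

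The interaction energy is bounded below and continuous for $W_2$. Hence $E$ is bounded below and lower semicontinuous. Let $\mu_n\to\mu$ in $W_2$, with $G(\mu_n)$ bounded. If $\nu>0$, the slopes of $\mathcal F$ at $\mu_n$ are bounded, so convexity gives $\mathcal F(\mu_n)\le\mathcal F(\sigma)+CW_2(\mu_n,\sigma)$ for every $\sigma$. It follows that $\mathcal F(\mu_n)\to\mathcal F(\mu)<\infty$, and so $\mu_n\to\mu$ in $L^m$. Thus $E(\mu_n)\to E(\mu)$ for every $\nu\ge0$.

For $\xi\in C_c^\infty(\R^d;\R^d)$,
\[
\nu\int\mu_n^m\,\nabla\cdot\xi\dd x-\frac12\iint(\xi(x)-\xi(y))\cdot\nabla W(x-y)\dd\mu_n\dd\mu_n\le G(\mu_n)\|\xi\|_{L^2(\mu_n)} .
\]
The second integrand is continuous and grows at most linearly, so we may pass to the limit. Riesz's theorem then gives $G(\mu)\le\liminf G(\mu_n)$. The energy identity follows by applying $E(\mu_n)\to E(\mu)$ to the sequence $\rho_{\tau_n}$ in Step 3 of the proof of Theorem~\ref{thm:main}.
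\end{proof}

If the stationary state is unique up to translation, the whole trajectory therefore converges in $W_2$. This removes the radial symmetry of the datum from \cite[Section 4.4]{CGW} for the potentials considered there that satisfy \eqref{eq:W} with a regular tail obeying \eqref{eq:crit}. The proposition also covers the example with non-unique solutions in \cite[Section 4.8]{CGW}, for data that need not be symmetric.

\subsection{Confinement of the support}

\begin{proposition}\label{prop:conf}
In the setting of Theorem~\ref{thm:main}, let $\nu=0$, and let $\rho_0$ be centred and supported in $B_{R_0}(0)$. Then every $\rho_t$ is supported in a fixed ball, whose radius depends on the datum only through $R_0$ and an upper bound for $E(\rho_0)$.
\end{proposition}

\begin{proof}
In \eqref{eq:f} we now have $f(s)\le C's^{-5}$, where $C'$ has the stated dependence. The bound $h_t\le\bar h$ gives $\rho_t(|x|\ge r)\le C'r^{-4}$ for all $t$ and all large $r$.

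Let $R_1$ be large and $\xi(x)=\mathbf 1_{\{|x|>R_1\}}x/|x|$. The representation by random paths gives
\[
\frac{\mathrm d}{\mathrm dt}\int(|x|-R_1)_+\dd\rho_t=\frac12\iint(\xi(x)-\xi(y))\cdot k(x,y)\dd\rho_t\dd\rho_t .
\]
The field $\xi$ is monotone, so pairs at distance greater than $r_0$ contribute a non-positive amount. Of these we keep the pairs with one point in $B_{R_1/2}(0)$, a ball carrying at least half of the mass. The derivative is then at most
\[
\int_{|x|>R_1}\big(C'|x|^{-4}-c\,a(|x|)\big)\dd\rho_t .
\]
Since $a(r)\ge a(1)r^{-3}$, this is non-positive for large $R_1\ge R_0$. Hence $\int(|x|-R_1)_+\dd\rho_t$ remains zero.
\end{proof}

For \eqref{eq:model} with $\nu=0$, the initial energy is bounded in terms of $R_0$. So for particle systems the radius is independent of the number of particles and of their masses, which is the confinement property studied in \cite{CDFLS,BCY}.

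\subsection{Escape of mass when the integral converges}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We make $w$ positive definite on the line, and use the familiar fact that the entropy then decreases; see \cite{LR} for a recent use of this on closed manifolds.

Choose an even $w_1\in C^4(\R)$ with $w_1(x)=-\int_{|x|}^\infty a$ for $|x|\ge1$. By hypothesis $w_1$ and $w_1^{(4)}$ are integrable, so $|\hat w_1(\xi)|\le C(1+\xi^4)^{-1}$. The function $\eta(x)=(1-2|x|)_+^2$ has Fourier transform $8(\xi-2\sin(\xi/2))/\xi^3$, which is comparable to $(1+\xi^2)^{-1}$. For large $N$, the function $w=w_1+N\eta*\eta$ therefore satisfies
\[
\hat\eta^2\le\hat w\le C(1+\xi^4)^{-1},\qquad w'=a\ \text{ on }[1,\infty).
\]
Thus $W=w(|\cdot|)$ is bounded and $C^2$, with bounded Hessian. Proposition~\ref{prop:model} gives Assumptions~\ref{ass:A} and~\ref{ass:C}.

Let $\rho_0$ be uniform on a unit segment. The solution constructed by characteristics is a curve of maximal slope. Since $W$ is radial, it stays on the line containing the segment. On that line, $\rho_t$ is the image of $\rho_0$ under a $C^1$ diffeomorphism, and its density satisfies
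\[
\frac{\mathrm d}{\mathrm dt}\int_\R\rho_t\log\rho_t\dd x=\iint w''(x-y)\dd\rho_t\dd\rho_t=-I(t),\qquad
I(t)=\frac1{2\pi}\int_\R\xi^2\hat w\,|\hat\rho_t|^2\dd\xi .
\]
Since $\int_0^\infty|\rho'|^2\dd t<\infty$, we have $\mm(\rho_t)\le C(1+t)$. So the entropy is at least $-C\log(2+t)$, and $\liminf_{t\to\infty}I(t)=0$. For every $\eps>0$,
\[
\|\eta*\rho_t\|_{L^2(\R)}^2\le\frac1{2\pi}\int_\R\hat w\,|\hat\rho_t|^2\dd\xi=2E(\rho_t)\le C\eps+\eps^{-2}I(t).
\]
As $E(\rho_t)$ is non-increasing, it tends to zero. Finally, $\eta\ge1/4$ on $[-1/4,1/4]$, so the mass of an interval of length $1/4$ tends to zero uniformly in its position.
\end{proof}

\appendix
\section{A local estimate for the pressure}\label{app}

\begin{lemma}\label{lem:pressure}
In the setting of Theorem~\ref{thm:main}, let $\nu>0$ and $\chi(x)=e^{-|x_1-s|}$. Suppose that $0<A\le\min\{1,B\}$ and that, for a.e.\ $t\in[t_1,t_2]$,
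\[
\int\chi^{1/(2m)}\dd\rho_t\le A,\qquad|b[\rho_t](x)|\le B(1+|x_1-s|)^3 .
\]
Then $\int_{t_1}^{t_2}\int\chi\rho_t^m\dd x\dd t\le CA+CAB(t_2-t_1)$, where $C$ depends only on $d,m,\nu$.
\end{lemma}

\begin{proof}
Put $V(\mu)=\int\chi\mu^m\dd x$, with $V=\infty$ on measures without a density. This functional is lower semicontinuous. At a fixed time write $\rho=\rho_t$, $b=b[\rho]$, and
\[
\mathbf p=\frac{\nabla\rho^m}{\rho},\qquad v=-\nu\mathbf p+b,\qquad\mathcal D=\int\chi|\mathbf p|^2\dd\rho,\qquad\gamma=d(m-1).
\]
Since $b$ is bounded, \eqref{eq:flow} shows that $\mathcal D$ is locally integrable in time.

Apply Poincar\'e's inequality to $\rho^{m-1/2}$ on cubes of side $\eps\le1$, and sum with the weight $\chi$. This gives
\begin{equation}\label{eq:GN}
\int\chi\rho^{2m-1}\dd x\le C\eps^2\mathcal D+C\eps^{-2\gamma}\Big(\int\chi^{1/(2m-1)}\dd\rho\Big)^{2m-1}\le C\eps^2\mathcal D+C\eps^{-2\gamma}AB^2,
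\end{equation}
where we used $A^{2m-1}\le A^3\le AB^2$.

We next differentiate $V(\rho_t)$. Let $V(\sigma)<\infty$, and let $T$ be the optimal map from $\rho$ to $\sigma$. By the Monge--Amp\`ere equation,
\[
V(\sigma)=\int\chi(T)\rho^m(\det\nabla T)^{1-m}\dd x\ge\int\chi\rho^m\big(1-|T-x|-(m-1)(\operatorname{tr}\nabla T-d)\big)\dd x .
\]
Here we used $\chi(T)\ge\chi e^{-|T-x|}$, $\det\nabla T\le e^{\operatorname{tr}\nabla T-d}$ and $e^z\ge1+z$. Since $T$ is the gradient of a convex function, $\operatorname{tr}\nabla T$ is at most its distributional divergence. Integrate by parts, first for compactly supported $\sigma$ and then for general $\sigma$ by approximation. We obtain
\begin{equation}\label{eq:subdiff}
V(\sigma)-V(\rho)\ge(m-1)\int\chi\,\mathbf p\cdot(T-x)\dd\rho-m\int\chi\rho^{m-1}|T-x|\dd\rho .
\end{equation}
By \eqref{eq:GN}, the global slope $\sup_\sigma(V(\rho)-V(\sigma))_+/W_2(\rho,\sigma)$ is therefore square integrable on $[t_1,t_2]$. The global slope of a lower semicontinuous functional is a strong upper gradient \cite[Theorem 1.2.5]{AGS}, so $V(\rho_t)$ is absolutely continuous.

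Take $\sigma=\rho_{t-h}$ in \eqref{eq:subdiff}, divide by $h$, and let $h\downarrow0$. Young's inequality and \eqref{eq:GN}, with a small fixed $\eps$, give
\[
\frac{\mathrm d}{\mathrm dt}V(\rho_t)\le(m-1)\int\chi\,\mathbf p\cdot v\dd\rho+m\int\chi\rho^{m-1}|v|\dd\rho\le-c\,\mathcal D+CAB^2 .
\]
Let $z(t)=V(\rho_t)/(AB)$. The Cauchy--Schwarz inequality and \eqref{eq:GN} yield
\[
z^2\le C\eps^2\frac{\mathcal D}{AB^2}+C\eps^{-2\gamma}\qquad\text{for all }0<\eps\le1 .
\]
When $z$ is large, choose $\eps$ so that the last term equals $z^2/2$. This shows that $\mathcal D/(AB^2)\ge cz^{2+2/\gamma}-C$. Hence $\dot z\le B(C-cz^{2+2/\gamma})$, and so
\[
z(t)\le C+C\big(B(t-t_1)\big)^{-\gamma/(\gamma+2)} .
\]
Since $\gamma/(\gamma+2)<1$, it follows that $\int_{t_1}^{t_2}z\dd t\le C(t_2-t_1)+C/B$, which is the claim.
\end{proof}

\end{document}
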